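\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\bP}{\mathbf P}
\newcommand{\XX}{\mathbb X}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\left\langle #1\right\rangle_n}

\begin{document}
\title[Survival in a general Markovian environment]{The survival probability of branching processes in a Markovian environment with general state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

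\begin{abstract}
Let $(Z_n)$ be a branching process whose environment is a Markov chain on an arbitrary state space satisfying a minorization condition. We find the asymptotics of $\PP(Z_n>0)$ in the critical regime and in the three subcritical regimes. This extends the theorems of Grama, Lauvergnat and Le Page, which require a finite state space, a non-lattice walk and finite offspring variances. In each regime our offspring condition is necessary and sufficient. A lattice structure matters only in the weakly subcritical regime, where it produces a periodic factor. In that regime the $n^{-3/2}$ law holds when the tilted regeneration tails are $o(n^{-3/2})$. This exponent is optimal, and the law can fail for a uniformly ergodic environment.
\end{abstract}
\maketitle

\section{Introduction}

In the model of Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK}, the offspring law of a Galton--Watson process $(Z_n)$ is selected in each generation by a random environment $(X_n)$. When the population dies out, one asks how fast $\PP(Z_n>0)$ tends to zero. The answer depends on the associated walk $S_n$, the logarithm of the mean of $Z_n$ given the environment, through the function $k(\la)=\lim_n(\EE e^{\la S_n})^{1/n}$.

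For an i.i.d.\ environment there are four regimes. The survival probability is of order $n^{-1/2}$ if $k'(0)=0$, see Kozlov \cite{Ko} and Geiger and Kersting \cite{GK}. It is of order $k(1)^n$ if $k'(1)<0$, see D'Souza and Hambly \cite{DH} and Guivarc'h and Liu \cite{GL}. Geiger, Kersting and Vatutin \cite{GKV} obtained the equivalents $ck(1)^nn^{-1/2}$ if $k'(1)=0$, and $ck(\la)^nn^{-3/2}$ if $k'(\la)=0$ for some $\la\in(0,1)$. An $x\ln x$ condition suffices in \cite{GL}. The refinements \cite{AGKV,ABKV1,ABKV2} of the other three cases keep a finite offspring variance given the environment.

Critical processes in Markovian environments were considered by Berestova \cite{Be}, by Le Page and Ye \cite{LY} and, for countable chains, by Dyakonova \cite{Dy}. The closest work to ours is that of Grama, Lauvergnat and Le Page \cite{GLL}. They proved all four equivalents for an irreducible aperiodic chain under three hypotheses: the state space is finite, the walk is non-lattice, and the offspring laws have finite variances.

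We remove these three hypotheses. The state space is arbitrary, and we ask that the exponentially tilted chain regenerate, with suitable moments. For a starting point $x$ and a set of states $B$, the probability $\PP_x(Z_n>0,X_n\in B)$ is then equivalent to:
\begin{itemize}
\item $U(x)\pi(B)\,n^{-1/2}$ in the critical case, $\pi$ being the stationary law;
\item $v(x)U^*(B)\,k(1)^n$ in the strongly subcritical case;
\item $v(x)U^*(B)\,k(1)^nn^{-1/2}$ in the intermediate subcritical case;
\item $U(x)U^*(B)\,k(\la)^nn^{-3/2}$ in the weakly subcritical non-lattice case, and $U_{x,B}(na)\,k(\la)^nn^{-3/2}$ in the lattice case, with $U_{x,B}$ periodic.
\end{itemize}
Each equivalent holds if and only if an offspring condition is satisfied. For a finite chain this is an $x\ln x$ moment in the first two cases and an $x\ln^2x$ moment in the last two. The latter moment is known from the derivative martingale \cite{Ch}, and as a sufficient condition for continuous state processes \cite{BPS}. The product form in the weakly subcritical case is not contained in \cite{GLL}.

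One might expect uniform ergodicity of the environment to be the right substitute for finiteness. This is false. We construct a chain satisfying Doeblin's condition, with only five offspring laws, for which the $n^{-3/2}$ law fails. The same example shows that the tail exponent in our hypothesis cannot be lowered.

The proofs in \cite{GLL} rest on local limit theorems for finite chains and on Agresti's formula, whose terms are bounded by means of the variances. We use neither. We cut the environment into i.i.d.\ cycles, as Vatutin, Dyakonova, Jagers and Sagitov \cite{VDJS} did for countable chains, and tilt the cycles as in Ney and Nummelin \cite{NN}. The i.i.d.\ theorems then describe survival for a given number of cycles. Because the decay is exponential, they do not describe survival for a given number of generations. We therefore develop the fluctuation theory of the walk of cycles with prescribed total duration. The branching mechanism is compared with the maps $u\mapsto\min(1,e^{\zeta}u)$, and the offspring conditions express that the accumulated error is finite.

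The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s2}: hypotheses and results.
\item Section \ref{s3}: reduction to cycles, and conditioned walks with prescribed duration.
\item Sections \ref{s4}--\ref{s7}: the four regimes.
\item Section \ref{s8}: particular chains and the two counterexamples.
\end{itemize}
The letters $c,C$ denote positive constants that may change from line to line, with subscripts for additional dependences. We write $z^\pm=\max(\pm z,0)$ and $\EE(Y;A)=\EE(Y\mathbf 1_A)$, and we set $0\ln^p0=0$.

\section{Notations and main results}\label{s2}

Let $(X_n)$ be a Markov chain with kernel $\bP$ on a measurable space $\XX$. To each $x\in\XX$ is attached, measurably, an offspring variable $\xi_x$ with generating function $f_x$ and mean $e^{\rho(x)}\in(0,\infty)$. We have $Z_0=1$ and, given the environment, the individuals of generation $n-1$ reproduce independently according to $f_{X_n}$. Put $S_n=\sum_{j=1}^n\rho(X_j)$ and $\phi_x(u)=1-f_x(1-u)$. The probability of $\{Z_n>0\}$ given the environment is
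\[
q_n=\phi_{X_1}\circ\dots\circ\phi_{X_n}(1).
\]

\begin{condition}\label{c1}
There are a measurable function $s:\XX\to[0,1/2]$ and a probability $\nu$ such that $\bP(x,\cdot)\geq 2s(x)\nu(\cdot)$ for all $x$.
\end{condition}

The factor $2$ costs nothing, since $s$ can be halved. We use the splitting of Athreya and Ney \cite{AN} and Nummelin \cite{Nu}. Each time $n\geq1$ is declared a \emph{regeneration time} with probability $s(X_n)$, and in that case $X_{n+1}$ is drawn from $\nu$. Otherwise it is drawn from the normalization of $\bP(X_n,\cdot)-s(X_n)\nu$. Let $T\geq 1$ be the first regeneration time. We write $\PP_x$ when $X_0=x$, and $\PP_*$ when $X_1$ has law $\nu$. Under $\PP_*$, the path $(X_1,\dots,X_T)$ is called a \emph{cycle}. Let $\la\in[0,1]$.

\begin{condition}\label{c2}
There is $k>0$ such that $\EE_*(k^{-T}e^{\la S_T};T<\infty)=1$. Under the law $\tP$ of the cycle having density $k^{-T}e^{\la S_T}\mathbf 1_{\{T<\infty\}}$ with respect to $\PP_*$, the variables $T$ and $S_T$ are integrable, and the support of $T$ has greatest common divisor $1$.
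\end{condition}

Set
\[
\mu=\tE T,\qquad \sigma^2=\tE S_T^2,\qquad \pi(B)=\frac1\mu\,\tE\sum_{j=1}^T\mathbf 1_B(X_j).
\]
Condition \ref{c2} says in essence that the tilted chain is aperiodic and positive recurrent, with stationary law $\pi$; see Section \ref{s8}. For a finite chain $k=k(\la)$ and $\tE S_T=\mu k'(\la)/k(\la)$, so the classification below is that of \cite{GLL}.

To state the offspring conditions, let $\mathscr F$ be the class of continuous concave non-decreasing maps $H:[0,1]\to[0,1]$ with $H(0)=0$ and $H'(0)=e^{\rho_H}\in(0,\infty)$. For $H\in\mathscr F$ and $z\geq0$ put
\[
D_H(z)=\ln\frac{H'(0)e^{-z}}{H(e^{-z})},\qquad d_H(z)=\min(1,D_H(z)),
\]
and extend both functions to $z<0$ by their values at $0$. Define
\[
I_0(H)=\int_0^\infty D_H(z)\,dz,\qquad I_1(H)=\int_0^\infty d_H(z)\,dz,\qquad I_2(H)=\int_0^\infty z\,d_H(z)\,dz .
\]
With $F=\phi_{X_1}\circ\dots\circ\phi_{X_T}$, consider for $p=0,1,2$ the property
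\[
(\mathrm M_p)\qquad\tE\, I_p(F)<\infty .
\]
For $p=1,2$, Lemma \ref{lD} shows that $(\mathrm M_p)$ is equivalent to
\[
\EE_*\big(k^{-T}e^{(\la-1)S_T}Z_T\ln^pZ_T;\,T<\infty\big)<\infty,
\]
and that $(\mathrm M_2)\Rightarrow(\mathrm M_0)\Rightarrow(\mathrm M_1)$.

We fix $x\in\XX$ with $\PP_x(T<\infty)>0$ and a measurable set $B$ with $\pi(B)>0$.

\begin{theorem}[Critical case]\label{t1}
Assume Conditions \ref{c1} and \ref{c2} with $\la=0$ and $k=1$. Suppose that $\tE S_T=0$, $0<\sigma^2<\infty$ and $\EE_x(T+S_T^+)<\infty$. Then
\[
\lim_{n\to\infty}\sqrt n\,\PP_x(Z_n>0,X_n\in B)=U(x)\pi(B)<\infty,
\]
and $U(x)>0$ if and only if $(\mathrm M_0)$ holds.
\end{theorem}

In the subcritical cases, the incomplete cycles at both ends of the path are controlled by
\[
\delta_n=k^{-n}(\EE_x+\EE_*)\big(e^{\la S_n}(1+|S_n|);\,T\geq n\big).
\]
The part of the Perron eigenfunction is played by $v(x)=\EE_x(k^{-T}e^{\la S_T};T<\infty)$.

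\begin{theorem}[Strongly subcritical case]\label{t2}
Assume Conditions \ref{c1} and \ref{c2} with $\la=1$. Suppose that $\tE S_T<0$ and $\sum_n\delta_n<\infty$. Then
\[
\lim_{n\to\infty}k^{-n}\,\PP_x(Z_n>0,X_n\in B)=v(x)U^*(B)<\infty,
\]
and the limit is positive if and only if $(\mathrm M_1)$ holds.
\end{theorem}

\begin{theorem}[Intermediate subcritical case]\label{t3}
Assume Conditions \ref{c1} and \ref{c2} with $\la=1$. Suppose that $\tE S_T=0$, $0<\sigma^2<\infty$, $\sum_n\delta_n<\infty$ and $\delta_n=o(1/n)$. Then
\[
\lim_{n\to\infty}\sqrt n\,k^{-n}\,\PP_x(Z_n>0,X_n\in B)=v(x)U^*(B)<\infty,
\]
and the limit is positive if and only if $(\mathrm M_2)$ holds.
\end{theorem}

The walk is called \emph{lattice} if $S_T\in aT+h\ZZ$ $\tP$-a.s.\ for some $a\in\RR$ and $h>0$. We then take $h$ maximal, and denote by $\mathbb K$ the closure of $\{na:n\geq1\}$ in $\RR/h\ZZ$.

\begin{theorem}[Weakly subcritical case]\label{t4}
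Assume Conditions \ref{c1} and \ref{c2} with $\la\in(0,1)$. Suppose that $\tE S_T=0$, $0<\sigma^2<\infty$ and
\begin{equation}\label{tail}
\tP(T>n)+\delta_n=o(n^{-3/2}).
\end{equation}
Then, as $n\to\infty$,
\[
n^{3/2}k^{-n}\,\PP_x(Z_n>0,X_n\in B)=
\begin{cases}U(x)U^*(B)+o(1)&\text{in the non-lattice case,}\\
U_{x,B}(na)+o(1)&\text{in the lattice case,}\end{cases}
\]
where $U(x)U^*(B)$ is finite and $U_{x,B}$ is a continuous function on $\mathbb K$. These quantities are strictly positive if $(\mathrm M_2)$ holds, and vanish identically otherwise.
\end{theorem}

The hypotheses on cycles can often be read off from the kernel.

\begin{proposition}\label{pex}
Let $\la\in[0,1]$. Suppose that either
\begin{enumerate}
\item[(a)] $\XX$ is finite and $\bP$ is irreducible and aperiodic, or
\item[(b)] $c\nu\leq\bP(x,\cdot)\leq C\nu$ for all $x$, for a probability $\nu$ with $\int e^{\la\rho}(1+\rho^2)\,d\nu<\infty$.
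\end{enumerate}
Then Conditions \ref{c1} and \ref{c2} hold with $k=k(\la)$, and $\tE S_T=\mu\int\rho\,d\pi$, $\sigma^2<\infty$. The sequences $\tP(T>n)$ and $\delta_n$ decay exponentially, for every $x$. Moreover $(\mathrm M_p)$ is equivalent to $\int I_p(\phi_x)\,\pi(dx)<\infty$.
\end{proposition}

Gaussian autoregressive environments, which are not uniformly ergodic, are treated in Section \ref{s8}. In the setting of \cite{GLL} we obtain the following.

\begin{corollary}\label{cor}
Let $\XX$ be finite, let $\bP$ be irreducible and aperiodic, and suppose that $k(\cdot)$ is not constant. The critical and the strongly subcritical equivalents hold, in their respective regimes, if and only if $\EE\,\xi_x\ln\xi_x<\infty$ for all $x$. The intermediate and the weakly subcritical equivalents hold if and only if $\EE\,\xi_x\ln^2\xi_x<\infty$ for all $x$. In the weakly subcritical lattice case the constant is replaced by $U_{x,B}(na)$.
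\end{corollary}

Neither the periodic factor nor the exponent in \eqref{tail} is an artefact of the proof.

\begin{proposition}\label{pcounter}
\begin{enumerate}
\item[(a)] There is a weakly subcritical i.i.d.\ environment with two states and geometric offspring laws for which $n^{3/2}k^{-n}\PP(Z_n>0)$ does not converge.
\item[(b)] Let $1<\beta<3/2$. There is a countable non-lattice environment satisfying $\bP(x,\cdot)\geq c\nu$ for all $x$, with five offspring laws, all of finite variance, that has the following properties. The hypotheses of Theorem \ref{t4} hold with $O(n^{-\beta})$ on the right of \eqref{tail}, and $\limsup_n n^{\beta}k^{-n}\PP_x(Z_n>0)>0$.
\end{enumerate}
\end{proposition}

Our method needs independent cycles. It does not cover chains for which only a power of $\bP$ is minorized, or chains with no minorization at all.

\section{Preliminary results on the associated Markov walk}\label{s3}

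\subsection{Compositions of generating functions}
For $H\in\mathscr F$, concavity shows that $D_H$ is non-negative and non-increasing. Since $H$ is monotone, $z+D_H(z)$ is non-decreasing, so $D_H$ is $1$-Lipschitz. Given $F_1,F_2,\dots\in\mathscr F$, write
\[
\zeta_j=\rho_{F_j},\quad R_m=\sum_{j=1}^m\zeta_j,\quad L_m=\min_{0\leq j\leq m}R_j,\quad F_{j,m}=F_{j+1}\circ\dots\circ F_m,
\]
and $D_j=D_{F_j}$, $d_j=d_{F_j}$. By induction, for $u\in(0,1]$,
\begin{equation}\label{prod}
F_{0,m}(u)=ue^{R_m}\exp\Big(-\sum_{j=1}^mD_j\big(-\ln F_{j,m}(u)\big)\Big).
\end{equation}
Since $F_j(u)\leq\bar F_j(u):=\min(1,e^{\zeta_j}u)$, we also have
\begin{equation}\label{bar}
F_{0,m}(u)\leq\bar F_1\circ\dots\circ\bar F_m(u)=\min(e^{L_m},ue^{R_m}).
\end{equation}

\begin{lemma}\label{lD}
\begin{enumerate}
\item On $\mathscr F$ we have $I_1^2\leq2I_2$ and $I_1\leq I_0\leq(1+I_1)I_1$.
\item If $H(u)=1-\EE(1-u)^\xi$ and $p=1,2$, then $1+I_p(H)$ and $1+\EE(\xi\ln^p\xi)/\EE\xi$ are comparable, with absolute constants.
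\item Let $p\in\{0,1,2\}$ and $M=\max_{1\le j\leq m}(R_m-R_j)$. Then $I_p(F_{0,m})\leq C(1+M^2+\sum_{j\leq m}I_p(F_j))$. If $I_p(F_j)=\infty$ for some $j\leq m$, then $I_p(F_{0,m})=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality holds because $0\leq d_H\leq1$. For the second, $D_H\leq\max(1,D_H(0))d_H$, and $D_H(0)\leq1+I_1$ by the Lipschitz property.

(2) Let $\hat\xi$ have the size-biased law of $\xi$, and let $u=e^{-z}$. Then $e^{-D_H(z)}=\EE[(1-(1-u)^{\hat\xi})/(\hat\xi u)]$, so
\[
\tfrac12\PP(\hat\xi u\geq2)\leq1-e^{-D_H(z)}\leq\EE\min(1,\hat\xi u).
\]
The middle term lies between $d_H/2$ and $d_H$. Integrate against $z^{p-1}dz$.

(3) Let $D=D_{F_{0,m}}$. By \eqref{prod} and \eqref{bar}, $D(z)\leq\sum_jD_j(z-M)$. For $p=1,2$, split the integral at $2M$. For $p=0$, split it at $M$, and use $\int_0^MD\leq M^2+MD(M)$ and $D(M)^2\leq2\int_M^\infty D$. Finally $F_{j,m}(u)\geq uF_{j,m}(1)$, so $D(z)\geq D_j(z-\ln F_{j,m}(1))$. This gives the last assertion.
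\end{proof}

\subsection{Reduction to the tilted cycles}
Until the end of Section \ref{s7}, $\PP$ and $\EE$ without indices refer to a sequence of independent cycles of law $\tP$. The $j$-th cycle has duration $t_j$ and map $F_j$, so that $(t_j,\zeta_j,F_j)$ is a copy of $(T,S_T,F)$. We write $(t,\zeta)=(t_1,\zeta_1)$, $T_m=t_1+\dots+t_m$ and
\[
N=N(n)=\min\{m\geq0:T_m\geq n\}\leq n .
\]
For a functional $Y_m$ of the first $m$ cycles, put
\[
\br{Y_m}=\sum_{m\geq0}\EE(Y_m;T_m=n)=\EE(Y_N;T_N=n).
\]
The renewal theorem gives $\br1\to1/\mu$. Our main object is
\[
G_n(H,u)=\br{e^{-\la R_m}H(F_{0,m}(u))},\qquad H\in\mathscr F,\ u\in(0,1].
\]
Define measures on $\mathscr F$ and on $(0,1]$ by
\[
\alpha_i=k^{-i}\PP_x(T=i,\ \phi_{X_1}\circ\dots\circ\phi_{X_i}\in\cdot),\qquad
\beta_j=k^{-j}\PP_*(T\geq j,\ X_j\in B,\ q_j\in\cdot).
\]
The sums $\alpha=\sum_{i\geq1}\alpha_i$ and $\beta=\sum_{j\geq1}\beta_j$ are non-zero by the choice of $x$ and $B$. Let $\kappa=\frac12,0,\frac12,\frac32$ in Theorems \ref{t1}--\ref{t4} respectively, and set
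\[
\Omega(H,u)=\begin{cases}1+\rho_H^+&\text{if }\la=0,\\ e^{\la\rho_H}(1+\rho_H^+)\,u^\la(1+|\ln u|)&\text{if }\la>0.\end{cases}
\]
For $\la>0$ we shall use the elementary bound
\begin{equation}\label{elem}
u^\la(1+|\ln u|)\leq Ce^{\la z}(1+|z|)\qquad\text{if }0<u\leq\min(1,e^z).
\end{equation}

\begin{lemma}\label{lred}
Under the hypotheses of any of the four theorems, suppose that
\begin{equation}\label{Gbound}
G_n(H,u)\leq C\,\Omega(H,u)(n+1)^{-\kappa}.
\end{equation}
Let $n\to\infty$ along a sequence for which $n^\kappa G_{n-j}(H,u)\to\Phi_j(H,u)$ for all $j,H,u$. Then, along this sequence,
\[
n^\kappa k^{-n}\PP_x(Z_n>0,X_n\in B)\to\sum_{i,j\geq1}\iint\Phi_{i+j}\,d\alpha_i\,d\beta_j<\infty .
\]
\end{lemma}

\begin{proof}
Decompose according to the first regeneration time $i$ and the last one, $n-j$, in $[1,n-1]$. This gives
\[
k^{-n}\PP_x(Z_n>0,X_n\in B)=k^{-n}\EE_x(q_n;X_n\in B,T\geq n)+\sum_{i+j\leq n}\iint G_{n-i-j}\,d\alpha_i\,d\beta_j .
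\]

Let $\la>0$. As $q_n\leq\min(1,e^{S_n})$, the first term is at most $\delta_n=o(n^{-\kappa})$, and \eqref{elem} gives $\iint\Omega\,d\alpha_id\beta_j\leq C\delta_i\delta_j$. Dominated convergence applies to the terms with $i,j\leq n/4$. If $\kappa=0$, the other terms add up to $o(1)$. If $\kappa>0$, they add up to at most $C\sup_{i>n/4}\delta_i\sum_{r=0}^n(r+1)^{-\kappa}=o(n^{-\kappa})$.

Let $\la=0$. The first term and the terms with $i>n/4$ contribute at most $\PP_x(T>n/4)=o(1/n)$. The rest is treated as before, because $\int(1+\rho_H^+)\,d\alpha<\infty$ and the mass of $\beta_j$ is at most $\PP_*(T\geq j)$, which is summable and $o(1/j)$.
\end{proof}

\subsection{The walk of cycles conditioned to stay non-negative}
In this subsection and the next, $\EE\zeta=0$ and $0<\sigma^2<\infty$. For $y\geq0$ let $\Xi_m=y+R_m$ and $\tau_y=\min\{m:\Xi_m<0\}$. The following facts are classical, see \cite[Section 2]{AGKV} and \cite[Chapter 4]{KV}. There is a function $V$, vanishing on $(-\infty,0)$, such that for $y\geq0$ we have $c(1+y)\leq V(y)\leq C(1+y)$, $\EE V(y+\zeta)=V(y)$ and
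\begin{equation}\label{pers}
\PP(\tau_y>m)\leq\frac{C(1+y)}{\sqrt{m+1}},\qquad\sqrt m\,\PP(\tau_y>m)\to V(y).
\end{equation}
In particular $\EE(\tau_y\wedge m)\leq C(1+y)\sqrt m$. The conditioned law $\PP_y^+$ of the cycles is defined by $V(y)\EE_y^+Y_m=\EE(Y_mV(\Xi_m);\tau_y>m)$. The same objects for the walk $-R$ are written $V^*$ and $\PP_y^{*+}$.

Introduce the measures on $[0,\infty)$
\[
A_n^+(dz)=\br{1;R_1,\dots,R_m\geq0,\ R_m\in dz},\quad A_n^-(dw)=\br{1;R_1,\dots,R_m<0,\ -R_m\in dw}.
\]
By duality \cite[XII.2]{Fe}, the sums $A^\pm=\sum_{n\ge0}A_n^\pm$ are renewal measures of ladder heights. Hence they are uniformly bounded on unit intervals. Cutting the path at its first minimum and reversing the first piece, we get
\begin{equation}\label{min}
\Gamma_n(dw,dz):=\br{1;-L_m\in dw,\ R_m-L_m\in dz}=\sum_{j=0}^nA_j^-(dw)A_{n-j}^+(dz).
\end{equation}
Summation over $n$ yields
\begin{equation}\label{green}
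\sum_m\PP(\tau_y>m,\ \Xi_m\in[z,z+1])\leq C(1+y).
\end{equation}
Therefore $\sum_m\PP_y^+(\Xi_m\in[z,z+1])\leq C(1+z)$ for $z\geq0$, and $\Xi_m\to\infty$ $\PP_y^+$-a.s.

The next integral test appears in Chen \cite{Ch}. We include a proof, along the lines of Jeulin's lemma.

\begin{lemma}\label{ltest}
Let $g\geq0$ be bounded and non-increasing on $[0,\infty)$. The series $\sum_mg(\Xi_m)$ converges $\PP_y^+$-a.s.\ if $\int_0^\infty zg(z)\,dz<\infty$, and diverges $\PP_y^+$-a.s.\ otherwise.
\end{lemma}

\begin{proof}
The first assertion follows from the preceding bound. Conversely, suppose that $A=\{\sum_mg(\Xi_m)\leq K\}$ has positive probability. Then $g(\infty)=0$. By Wald's second identity,
\[
\EE_y^+\Xi_m\leq C\big(1+\EE\,\Xi^2_{\tau_y\wedge m}\big)\leq C_y\sqrt{m+1}.
\]
Let $\ell(z)=\#\{m:\Xi_m\leq z\}$. Two applications of Markov's inequality give $\PP_y^+(\ell(z)<M/2)\leq C_y\sqrt M/z$. Taking $M=\lfloor\eta z^2\rfloor$ with $\eta$ small, we get $\EE_y^+(\ell(z);A)\geq cz^2$ for large $z$. Since $\sum_mg(\Xi_m)\geq\sum_j(g(2^j)-g(2^{j+1}))\ell(2^j)$, the series $\sum_j4^j(g(2^j)-g(2^{j+1}))$ converges. Thus $\int zg(z)\,dz<\infty$.
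\end{proof}

\subsection{Prescribing the total duration}

\begin{lemma}\label{lN}
For $y\geq0$ and $\eta\in(0,1)$,
\begin{gather}
\PP(\tau_y>N)\leq C(1+y)(n+1)^{-1/2},\label{N1}\\
\PP\big(\tau_y>N\wedge(n/\mu),\ |N-n/\mu|>\eta n\big)=o(n^{-1/2}),\label{N2}\\
\sqrt n\,\PP(\tau_y>N,\ T_N=n)\to V(y)/\sqrt\mu.\label{N3}
\end{gather}
\end{lemma}

\begin{proof}
Write $\tau=\tau_y$. By Wald's identity, $\PP(T_{\tau\wedge M}\geq r)\leq C(1+y)\sqrt M/r$. The choice $M=r=n$ gives \eqref{N1}.

Now take $M=\lfloor\ee n\rfloor$ with $\ee<\min(1/\mu,\eta/4)$. Outside an event of probability at most $C_y\sqrt\ee/(\eta\sqrt n)$ we have $T_{\tau\wedge M}<\eta n/4$. The event in \eqref{N2} then forces $\tau>M$ and $T_M<\eta n/4$. Given $M$ first cycles with this property, the probability of $|N-n/\mu|>\eta n$ tends to $0$ uniformly, by the law of large numbers. As $\PP(\tau>M)=O(n^{-1/2})$ and $\ee$ is arbitrary, \eqref{N2} follows. Together with \eqref{pers} it gives $\sqrt n\,\PP(\tau>N)\to\sqrt\mu\,V(y)$.

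Let $\theta\in(0,1)$ and $N'=N(\lfloor\theta n\rfloor)$. By Wald's identity again,
\[
\PP\big(\tau>N',\,T_{N'}>(1+\theta)n/2\big)\leq\EE(\tau\wedge n)\,\PP\big(t>(1-\theta)n/2\big)=o(n^{-1/2}).
\]
The renewal theorem, applied after $N'$, gives $\sqrt n\,\PP(\tau>N',T_N=n)\to V(y)/\sqrt{\mu\theta}$. Moreover $\sqrt n\,\PP(N'<\tau\leq N)\to(\theta^{-1/2}-1)\sqrt\mu\,V(y)$. Letting $\theta\to1$ proves \eqref{N3}.
\end{proof}

Integrating \eqref{N1}, we obtain for $b\in\RR$ and $y\geq0$
\begin{equation}\label{expmin}
\EE\min(1,e^{b+L_N})\leq\frac{C(1+b^+)}{\sqrt{n+1}},\qquad\EE(e^{L_N};L_N<-y)\leq\frac{C(1+y)e^{-y}}{\sqrt{n+1}}.
\end{equation}
The following is a version of \cite[Lemma 2.5]{AGKV} with prescribed duration.

\begin{lemma}\label{ltrans}
Let $Y_m$ be functionals of the first $m$ cycles with $0\leq Y_m\leq Ce^{L_m}$. Suppose that $Y_m\to Y_\infty$ $\PP_y^+$-a.s.\ for every $y\geq0$. Then
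\[
\sqrt n\br{Y_m}\to\mu^{-1/2}\sup_{y\ge0}V(y)\EE_y^+Y_\infty<\infty.
\]
\end{lemma}

\begin{proof}
Fix $y$ and $l$. We have $\PP(T_l>n/2)=o(1/n)$. Conditioning on $l$ cycles and using \eqref{N1}, \eqref{N3} and dominated convergence, we get
\[
\sqrt n\,\EE(Y_l;\tau_y>N,T_N=n)\to\mu^{-1/2}V(y)\EE_y^+Y_l .
\]
Since $N$ is a bounded stopping time,
\[
\EE(|Y_N-Y_l|;\tau_y>N)\leq\frac{C_y}{\ee\sqrt n}\EE_y^+|Y_N-Y_l|+C\,\PP(\tau_y>N,\ \Xi_N<\ee\sqrt n).
\]
For $\ee$ small and $n$ large, \eqref{pers} shows that a walk started below $\ee\sqrt n$ is killed within $\ee n$ steps with probability at least $1/2$. So the last probability is at most $2\PP(N<\tau_y\leq N+\ee n)$, which is at most $(C_y\ee+o(1))/\sqrt n$ by \eqref{N2} and \eqref{pers}. Let $n\to\infty$, then $l\to\infty$, then $\ee\to0$. We obtain
\[
\sqrt n\br{Y_m;\tau_y>m}\to\mu^{-1/2}V(y)\EE_y^+Y_\infty .
\]
The left side is non-decreasing in $y$, and the second bound in \eqref{expmin} allows us to let $y\to\infty$.
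\end{proof}

\section{Proofs in the critical case}\label{s4}

We work under the hypotheses of Theorem \ref{t1}. The sequence $Q_m=F_{0,m}(1)$ is non-increasing; let $Q_\infty$ be its limit.

\begin{lemma}\label{l41}
For $u\in(0,1]$ and $y\geq0$ we have $F_{0,m}(u)\to Q_\infty$ $\PP_y^+$-a.s.
\end{lemma}

\begin{proof}
Choose $j$ and $K$ with $\PP(L_j\geq-K,\ R_j\leq\ln u)>0$. Condition on the first $m$ cycles and suppose that $\Xi_m\geq2K$. Then the event $R_{m+j}-R_m\leq\ln u$ has conditional $\PP_y^+$-probability at least $c$. On this event $F_{m,m+j}(1)\leq u$, so that $Q_\infty\leq F_{0,m}(u)$. Hence, for all large $m$,
\[
0\leq c\,(Q_m-F_{0,m}(u))\leq Q_m-\EE_y^+(Q_\infty\mid\text{first $m$ cycles}).
\]
The right side tends to $0$ by the martingale convergence theorem.
\end{proof}

Lemma \ref{ltrans}, with all durations replaced by $1$, gives
\[
\sqrt m\,\EE Q_m\to c_0:=\sup_yV(y)\EE_y^+Q_\infty .
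\]
To decide whether $c_0>0$ we use the Markov chain $J_m=-\ln F_m\circ\dots\circ F_1(1)\geq0$. It satisfies
\[
J_0=0,\qquad J_m=J_{m-1}-\zeta_m+D_m(J_{m-1}),
\]
and $e^{-J_m}$ has the law of $Q_m$. Its drift $\bar D(z)=\EE D_1(z)$ is non-increasing, and $(\mathrm M_0)$ means that $\int_0^\infty\bar D<\infty$. Let $O_m=\sum_{j<m}\PP(J_j\in\cdot)$. By \eqref{bar} and \eqref{pers},
\begin{equation}\label{occ}
O_m([0,z])\leq C(1+z)\sqrt m,\qquad m^{-1/2}\int e^{-z}O_m(dz)\to2c_0 .
\end{equation}

\begin{lemma}\label{l42}
If $(\mathrm M_0)$ holds, then $c_0>0$.
\end{lemma}

\begin{proof}
Take $\ee>0$ with $\PP(\zeta>\ee)>0$ and put $K=4/(\ee^2\PP(\zeta>\ee))$. Choose $z_0\geq0$ with $K\int_{z_0}^\infty\bar D\leq1$. Define a concave function on $\RR$ by
\[
\psi(0)=0,\qquad\psi'(z)=2-K\int_{z_0}^{\max(z,z_0)}\bar D\ \in[1,2].
\]
The quantity $\psi(z-\zeta)-\psi(z)+\zeta\psi'(z)$ is non-positive. It is at most $-K\ee^2\bar D(z)/2$ when $z\geq z_0+\ee$ and $\zeta>\ee$. Since $\psi'\leq2$, it follows that for $z\geq0$
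\[
\EE\psi(z-\zeta+D_1(z))-\psi(z)\leq2\bar D(0)\mathbf 1_{\{z<z_0+\ee\}}\leq Ce^{-z};
\]
here $\bar D(0)<\infty$ by the Lipschitz property. As $\psi(J_m)\geq J_m\geq R_m^-$, we get $c\sqrt m\leq\EE R_m^-\leq C\int e^{-z}O_m(dz)$. Now use \eqref{occ}.
\end{proof}

\begin{lemma}\label{l43}
If $c_0>0$, then $(\mathrm M_0)$ holds.
\end{lemma}

\begin{proof}
For $r\geq1$ let $\psi_r$ be the concave $C^1$ function equal to $z$ on $(-\infty,r]$, with second derivative $-1/r$ on $(r,2r)$, and constant afterwards. For $z\geq0$ put
\[
\Delta_r(z)=\EE[\psi_r(z-\zeta+D_1(z))-\psi_r(z-\zeta)],\qquad\Lambda_r(z)=\psi_r(z)-\EE\psi_r(z-\zeta).
\]
The function $\Delta_r$ is non-negative and non-increasing, and $\liminf_{r\to\infty}\Delta_r\geq\bar D$ by Fatou's lemma. We have $\Lambda_r\leq\sigma^2/(2r)$ everywhere, and $\Lambda_r(z)\leq\EE(\zeta-z/3)^+$ for $z\geq3r$. The last function is non-increasing and integrable. By \eqref{occ} it follows that $\int_{(3r,\infty)}\Lambda_r\,dO_m\leq\ee_r\sqrt m$, where $\ee_r\to0$. Since $\int(\Delta_r-\Lambda_r)\,dO_m=\EE\psi_r(J_m)\leq2r$, we obtain
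\begin{equation}\label{flux}
\int\Delta_r\,dO_m\leq2r+\frac{\sigma^2}{2r}O_m([0,3r])+\ee_r\sqrt m\leq2r+C\sqrt m .
\end{equation}

Let $\omega(z)=\liminf_mO_m([0,z])/\sqrt m$. By \eqref{occ} and $c_0>0$, there is $z_1$ with $\omega(z_1)>0$. Also $\bar D(z_1)>0$, because $F_1$ is strictly concave on $\{\zeta>0\}$. The first inequality in \eqref{flux} gives
\[
\Delta_r(z_1)\omega(z_1)\leq\sigma^2\omega(3r)/(2r)+\ee_r .
\]
Hence $\omega(z)\geq cz$ for all $z$ larger than some $z_2$. Integrating over the level sets of $\Delta_r$ and using Fatou's lemma, we deduce
\[
c\int_{z_2}^\infty\Delta_r(z)\,dz\leq\liminf_m m^{-1/2}\int\Delta_r\,dO_m\leq C .
\]
Letting $r\to\infty$ gives $\int_{z_2}^\infty\bar D<\infty$. The Lipschitz property then gives $\int_0^\infty\bar D<\infty$.
\end{proof}

\textbf{Proof of Theorem \ref{t1}.}
By \eqref{bar}, $H(F_{0,m}(u))\leq\min(1,e^{\rho_H+L_m})$, so \eqref{Gbound} follows from \eqref{expmin}. By Lemmas \ref{ltrans} and \ref{l41},
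\[
\sqrt n\,G_n(H,u)\to\Phi(H):=\mu^{-1/2}\sup_yV(y)\EE_y^+H(Q_\infty).
\]
The mass of $\beta$ is $\mu\pi(B)$, so Lemma \ref{lred} gives the limit with $U(x)=\mu\int\Phi\,d\alpha$. For every $H$ we have $\Phi(H)>0$ if and only if $c_0>0$. Lemmas \ref{l42} and \ref{l43} finish the proof. \qed

\section{Proofs in the strongly subcritical case}\label{s5}

We begin with formulas that serve in all the subcritical cases. For $u\in(0,1]$ put $u_m=F_m\circ\dots\circ F_1(u)$ and
\[
W_m(u)=e^{-R_m}u_m=u\exp\Big(-\sum_{j=1}^mD_j(-\ln u_{j-1})\Big).
\]
This sequence is non-increasing, with limit $W(u)$. Since $W(u)e^{R_j}\leq u_j\leq e^{R_j}$,
\begin{equation}\label{crit}
\sum_jd_j(-R_{j-1})<\infty\ \Longrightarrow\ W(u)>0\ \Longrightarrow\ \sum_jd_j(r-R_{j-1})<\infty\ \text{ for some }r\in\mathbb N .
\end{equation}
For $\la=1$, reversing the order of the $m$ cycles gives
\begin{equation}\label{rev}
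G_n(H,u)=\br{Y_m},\qquad Y_m:=e^{-R_m}H(u_m)\leq e^{\rho_H}W_m(u)\leq e^{\rho_H}\min\big(u,e^{-\max_{0\le j\leq m}R_j}\big).
\end{equation}
If $R_m\to-\infty$, then $u_m\to0$, and therefore $Y_m\to e^{\rho_H}W(u)$.

\begin{lemma}\label{l51}
Suppose that $\EE\zeta<0$. Then $W(u)>0$ a.s.\ if $(\mathrm M_1)$ holds, and $W(u)=0$ a.s.\ otherwise.
\end{lemma}

\begin{proof}
For $b>0$, the series $\sum_jd_j(bj)$ has independent terms in $[0,1]$. It converges a.s.\ if $\sum_j\EE d_1(bj)<\infty$, which is $(\mathrm M_1)$, and diverges a.s.\ otherwise. By the law of large numbers, $cj\leq-R_{j-1}\leq r-R_{j-1}\leq Cj$ for large $j$. Apply \eqref{crit}.
\end{proof}

\textbf{Proof of Theorem \ref{t2}.}
The bound \eqref{Gbound} follows from \eqref{rev}. For fixed $l$, the renewal theorem gives $\EE(Y_l;T_N=n)\to\EE Y_l/\mu$. By bounded convergence, $\lim_l\lim_n\EE|Y_N-Y_l|=0$. Thus $G_n(H,u)\to e^{\rho_H}\EE W(u)/\mu$. Since $\int e^{\rho_H}d\alpha=v(x)$, Lemma \ref{lred} gives the limit with $U^*(B)=\mu^{-1}\int\EE W\,d\beta$. Lemma \ref{l51} decides its positivity. \qed

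\section{Proofs in the intermediate subcritical case}\label{s6}

The following lemma does not depend on $\la$, and is used again in Section \ref{s7}.

\begin{lemma}\label{l61}
Suppose that $\EE\zeta=0$ and $0<\sigma^2<\infty$. For all $y\geq0$ and $u\in(0,1]$, we have $W(u)>0$ $\PP_y^{*+}$-a.s.\ if $(\mathrm M_2)$ holds, and $W(u)=0$ $\PP_y^{*+}$-a.s.\ otherwise.
\end{lemma}

\begin{proof}
Fix $r\geq0$ and let $\Xi^*_j=y-R_j$. By L\'evy's extension of the Borel--Cantelli lemma, almost surely the series $\sum_jd_j(r-R_{j-1})$ converges if and only if $\sum_jg_2(\Xi^*_{j-1})$ does, where
\[
g_2(z)=\EE\big[d_1(r-y+z)V^*(z-\zeta)\big]/V^*(z).
\]
Put $g_1(z)=\EE d_1(r-y+z)$ and $g_0(z)=\EE(1+|\zeta|/(1+z);|\zeta|>z/2)$. Both are bounded and non-increasing. Since $V^*(z)$ is comparable to $1+z$ for $z\geq0$,
\[
cg_1-Cg_0\leq g_2\leq Cg_1+Cg_0 .
\]
We have $\int_0^\infty zg_0(z)\,dz\leq4\sigma^2$, while $\int_0^\infty zg_1(z)\,dz<\infty$ is equivalent to $(\mathrm M_2)$. Apply Lemma \ref{ltest} to the walk $-R$, and use \eqref{crit}.
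\end{proof}

\textbf{Proof of Theorem \ref{t3}.}
The bound \eqref{Gbound} follows from \eqref{rev} and from \eqref{expmin} for the walk $-R$, with $b=|\ln u|$. Under $\PP_y^{*+}$ we have $R_m\to-\infty$. So Lemma \ref{ltrans} for $-R$ gives
\[
\sqrt n\,G_n(H,u)\to e^{\rho_H}\Phi^*(u),\qquad\Phi^*(u)=\mu^{-1/2}\sup_yV^*(y)\EE_y^{*+}W(u).
\]
Lemma \ref{lred} gives the limit with $U^*(B)=\int\Phi^*d\beta$, and Lemma \ref{l61} decides its positivity. \qed

\section{Proofs in the weakly subcritical case}\label{s7}

We work under the hypotheses of Theorem \ref{t4}. We first prove local estimates for the walk with prescribed duration. They give the asymptotics of $G_n$ with the maps $\bar F_j$ in place of $F_j$. We then show that this replacement is harmless away from the two ends of the path. This last step follows the scheme of \cite{GKV,GLL}, with \eqref{prod} in place of Agresti's formula.

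We start with the arithmetic structure. For $j$ in the support of $t$, let $K_j$ be the support of the law of $\zeta$ given $t=j$, and let $\chi_j$ be its characteristic function. Condition \ref{c1} gives $\bP-s\otimes\nu\geq s\otimes\nu$. Hence the law of two concatenated cycles is absolutely continuous with respect to that of one cycle. So the support of $t$ is a semigroup, and $K_i+K_j\subset K_{i+j}$.

Let $\mathbb G$ be the closed subgroup of $\RR$ generated by the sets $K_j-K_j$. The map $j\mapsto K_j+\mathbb G\in\RR/\mathbb G$ is additive on a semigroup that generates $\ZZ$, so it has the form $j\mapsto aj+\mathbb G$. Thus $\zeta\in at+\mathbb G$ a.s. The case $\mathbb G=\{0\}$ is excluded by $\EE\zeta=0<\sigma^2$. Therefore $\mathbb G=h\ZZ$ in the lattice case, and $\mathbb G=\RR$ otherwise.

Call a sequence of integers $n\to\infty$ \emph{admissible} if the walk is non-lattice, or if $na$ converges in $\RR/h\ZZ$ along it. A translate of an admissible sequence is admissible. For $n\geq1$ put $b_n(dz)=\br{m^{-1};R_m\in dz}$.

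\begin{lemma}\label{l71}
We have $\sup_zb_n([z,z+1])\leq Cn^{-3/2}$. Along an admissible sequence, $n^{3/2}b_n$ converges vaguely to $c_1\Lambda$, where $c_1=\sqrt{\mu/(2\pi\sigma^2)}$. Here $\Lambda$ is Lebesgue measure in the non-lattice case, and $h$ times the counting measure of the coset $\lim na$ in the lattice case.
\end{lemma}

\begin{proof}
Fix $j_0$ such that $K_{j_0}$ is not a point, and fix $0<\ee<1/\mu$ with $\ee(j_0+\EE(t\mid t\neq j_0))\leq1/4$. We split $b_n=\EE(N^{-1};T_N=n,R_N\in\cdot)$ according to whether $N<\ee n$.

\emph{Few cycles.} Let $1\le M\leq\ee n$, and let $\Pi$ be the number of $i\leq M$ with $t_i=j_0$. Given all the durations, the $\zeta_i$ are independent. So on $\{N\geq M\}$ the Kolmogorov--Rogozin inequality bounds the conditional probability of $R_N\in[z,z+1]$ by $C(1+\Pi)^{-1/2}$. If $N<2M$, then $T_{2M}\geq n$. Condition on the set $\{i\leq2M:t_i=j_0\}$, truncate the other durations at $n$, and apply Chebyshev's inequality. By the choice of $\ee$, the conditional probability of $T_{2M}\geq n$ is at most $CM\ee_n$, where
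\[
\ee_n:=n^{-2}\,\EE\min(t^2,n^2)=o(n^{-3/2})
\]
by \eqref{tail}. As $\EE(1+\Pi)^{-1/2}\leq CM^{-1/2}$, the range $M\leq N<2M$ contributes at most $CM^{-1/2}\ee_n$ to $b_n([z,z+1])$. Summing over $M=1,2,4,\dots$ gives $o(n^{-3/2})$, uniformly in $z$.

\emph{Many cycles.} Let $\hat b_n(\theta)=\EE(nN^{-1}e^{i\theta R_N};T_N=n,N\geq\ee n)$. Conditioning on the durations gives
\[
|\hat b_n(\theta)|\leq\ee^{-1}\big(\EE|\chi_t(\theta)|\big)^{\lfloor\ee n\rfloor}.
\]
The continuous function $\EE|\chi_t(\theta)|$ is at most $1-c\theta^2$ near $0$. It is less than $1$ unless $\theta\mathbb G\subset2\pi\ZZ$.

Moreover $\hat b_n(\theta/\sqrt n)\to e^{-\sigma^2\theta^2/(2\mu)}$. To see this, replace $n/N$ by $\mu$, drop the constraint $N\geq\ee n$, and replace $R_N$ by $R_M$ with $M=\lfloor(1-\eta)n/\mu\rfloor$. By the law of large numbers and Kolmogorov's inequality, the error vanishes as $n\to\infty$ and then $\eta\to0$. The probability of $T_N=n$ given the first $M$ cycles tends to $1/\mu$ in probability. The central limit theorem for $R_M$ now gives the claim.

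These are the estimates used in the Fourier proof of the local limit theorem \cite[Chapter 10]{Br}. One inverts over $[-\pi/h,\pi/h]$ in the lattice case, where $b_n$ is carried by $na+h\ZZ$. Otherwise one tests against functions with compactly supported Fourier transform. Both assertions follow.
\end{proof}

For $y\geq0$ and $z\in\RR$ put $g_n(y,z)=\br{1;\tau_y>m,\ y+R_m\in[z,z+1]}$. The next proof adapts a recursion used by Vatutin and Wachtel \cite{VW}.

\begin{lemma}\label{l72}
For $z\geq0$ we have $A_n^\pm([z,z+1])\leq C(1+z)(n+1)^{-3/2}$. Moreover
\begin{equation}\label{loc}
g_n(y,z)\leq C(1+y)\min\Big(\frac1{n+1},\frac{1+|z|}{(n+1)^{3/2}}\Big),
\end{equation}
and the same holds for the walk $-R$.
\end{lemma}

\begin{proof}
Let $b_n^+$ be the restriction of $b_n$ to $[0,\infty)$, and let $b_n^-$ be the reflection of its restriction to $(-\infty,0)$. For $0<r<1$, apply the Spitzer--Baxter identity \cite[XVIII.3]{Fe} to the defective step law $\EE(r^t;\zeta\in\cdot)$. It gives, for $\theta>0$,
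\begin{equation}\label{SB}
\sum_{n\geq0}r^n\int e^{-\theta z}A_n^\pm(dz)=\exp\Big(\sum_{n\geq1}r^n\int e^{-\theta z}b_n^\pm(dz)\Big).
\end{equation}
Differentiation in $r$ yields $nA_n^\pm=\sum_{j=1}^njb_j^\pm*A_{n-j}^\pm$. In particular $A_n^+\geq b_n^+$, and by Lemma \ref{l71},
\[
A_n^\pm([z,z+1])\leq\frac Cn\sum_{j=1}^nj^{-1/2}A_{n-j}^\pm([0,z+1]).
\]
By \eqref{N1} the mass of $A_i^\pm$ is at most $C(i+1)^{-1/2}$. Hence $A_n^\pm([z,z+1])\leq C/(n+1)$. Insert this bound in the terms $j\leq n/2$, and use $A^\pm([0,z+1])\leq C(1+z)$ for the others. This proves the first assertion.

By \eqref{min}, $g_n(y,z)$ is the mass of $\{(w,z'):w\leq y,\ y-w+z'\in[z,z+1]\}$ under $\sum_jA_j^-\otimes A_{n-j}^+$. On this set $z'\leq z+1$. For $j\leq n/2$, integrate first in $z'$, using either bound for $A_{n-j}^+$, and then use $A^-([0,y])\leq C(1+y)$. For $j>n/2$, integration in $w$ gives a factor $C(1+y)(n+1)^{-3/2}$. The remaining factor is $\sum_{i\leq n}A_i^+([0,z+1])\leq C\min(\sqrt{n+1},1+|z|)$.
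\end{proof}

Define
\[
\bar G_n(H,u)=\br{e^{-\la R_m}H\big(\min(e^{L_m},ue^{R_m})\big)},\qquad E_y=\{L_m\geq-y,\ R_m\leq y\}.
\]
By \eqref{bar}, $G_n\leq\bar G_n$.

\begin{lemma}\label{l73}
We have $\bar G_n(H,u)\leq C\Omega(H,u)(n+1)^{-3/2}$ and
\begin{equation}\label{trunc}
\br{e^{L_m-\la R_m};E_y^c}\leq Ce^{-cy}(n+1)^{-3/2}.
\end{equation}
The sequence $n^{3/2}\bar G_n(H,u)$ converges along every admissible sequence. In the non-lattice case its limit is the product of a function of $H$ and a function of $u$.
\end{lemma}

\begin{proof}
Writing $H$ as the integral of $H'$, we get
\begin{equation}\label{layer}
\bar G_n(H,u)=\int_0^\infty\br{e^{-\la R_m};L_m\geq-r,\ r+R_m\geq|\ln u|}e^{-r}H'(e^{-r})\,dr .
\end{equation}
By \eqref{loc} the bracket is at most $Ce^{\la r}(1+r)u^\la(1+|\ln u|)(n+1)^{-3/2}$. Also $e^{-r}H'(e^{-r})\leq\min(1,e^{\rho_H-r})$. This gives the first bound.

For $\theta,\theta'>0$ let $\gamma_n=\int e^{-\theta w-\theta'z}\,d\Gamma_n$. By \eqref{min} and Lemma \ref{l72}, $\gamma_n=O(n^{-3/2})$. In the variables of $\Gamma_n$ we have $e^{L_m-\la R_m}=e^{-(1-\la)w-\la z}$, and $\max(w,z)>y$ on $E_y^c$. The choice $\theta=(1-\la)/2$, $\theta'=\la/2$ gives \eqref{trunc}.

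Multiply the two identities \eqref{SB} and differentiate. We obtain
\[
n\gamma_n=\sum_{j=1}^nj\,b_j(\Upsilon)\gamma_{n-j},\qquad\Upsilon(z)=e^{-\theta z^--\theta'z^+}.
\]
The function $\Upsilon$ is continuous and decays exponentially, so Lemma \ref{l71} applies to $b_j(\Upsilon)$. The terms $j\leq n/2$ add up to $O(1/n)$. By dominated convergence for the others, $n^{3/2}\gamma_n$ converges along admissible sequences. By the continuity theorem for Laplace transforms, so does $n^{3/2}\int\varphi\,d\Gamma_n$ for every continuous $\varphi$ with $|\varphi|\leq Ce^{-(1-\la)w-\la z}$. This covers $\bar G_n$.

In the non-lattice case, $n^{3/2}\gamma_n\to c_1(1/\theta+1/\theta')\sum_i\gamma_i$. Let $V^\pm(z)=A^\pm([0,z])$, which is $0$ for $z<0$. The limit of $n^{3/2}\Gamma_n$ is then
\[
c_1\big[V^-(w)\,dw\,A^+(dz)+A^-(dw)\,V^+(z)\,dz\big].
\]
Restrict this measure to $w\leq r$. By Stieltjes integration by parts, the variable $z'=z-w$ then has density $c_1V^-(r)V^+(r+z')$. As in \eqref{layer}, the limit of $n^{3/2}\bar G_n(H,u)$ is therefore
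\[
c_1\int_0^\infty e^{(\la-1)r}V^-(r)H'(e^{-r})\,dr\cdot\int_{|\ln u|}^\infty e^{-\la z}V^+(z)\,dz .\qedhere
\]
\end{proof}

On $E_y$ we have $|R_m|\leq y$. The path read backwards, $R_i^*=R_{m-i}-R_m$, is a copy of the walk $-R$, and on $E_y$ it stays in $[-2y,\infty)$. We use this in the next two lemmas.

\begin{lemma}\label{l74}
Let $y\geq0$.
\begin{enumerate}
\item For every $\eta>0$, $\br{1;E_y,\ \max_{j\leq m}t_j>\eta n}=o(n^{-3/2})$.
\item Let $\Psi\geq0$ be a bounded function of the first $l$ cycles and of the last $l$ cycles, the latter listed in reverse order. Then, with $C_y$ independent of $l$ and $\Psi$,
\[
\limsup_{n\to\infty}n^{3/2}\br{\Psi;E_y,\ m\geq2l}\leq C_y\,(\EE_y^+\otimes\EE_{2y}^{*+})\Psi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Single out a cycle with $t_j>\eta n$ and condition on it. Let $i$ and $i'$ be the durations of the pieces before and after it, so that $i+i'=n-t_j$. By \eqref{N1}, the shorter piece has total mass at most $C_y(1+i\wedge i')^{-1/2}$. Once it is fixed, the longer piece must end in a given interval of length $2y$. By \eqref{loc} this has mass at most $C_y(1+i\vee i')^{-1}$. The sum of these products over $i+i'=n-t_j$ is at most $C_y$. The total is thus at most $C_y\PP(t>\eta n)=o(n^{-3/2})$.

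(2) By (1) we may suppose that the $2l$ end cycles last at most $n/2$ in total. Condition on them. The middle piece starts at $y+R_l$, stays non-negative and ends in $[R_l^*,R_l^*+2y]$. By \eqref{loc} its mass is at most $C_yV(y+R_l)V^*(2y+R_l^*)n^{-3/2}$. Integrate over the end cycles, keeping the constraints $L_l\geq-y$ and $\min_{i\leq l}R_i^*\geq-2y$.
\end{proof}

The error made in the middle of the path is measured by
\[
\Delta^{(l)}=\sum_{l<j\leq m-l}d_j(R_j-y).
\]

\begin{lemma}\label{l75}
If $(\mathrm M_2)$ holds, then for every $y\geq0$,
\[
\lim_{l\to\infty}\limsup_{n\to\infty}n^{3/2}\br{\min(1,\Delta^{(l)});E_y}=0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l74}(1) we may suppose that all $t_j\leq n/3$. Consider the term of index $j$, condition on the $j$-th cycle, and let $r=\lfloor y+R_j\rfloor\geq0$. The term is at most $d_j(r-2y)$. The piece before this cycle, started at $y$, ends in $[r-\zeta_j,r-\zeta_j+1]$. The piece after it, read backwards and started at $2y$, ends in $[r,r+2y+1]$. Both pieces stay non-negative and contain at least $l$ cycles.

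One of them lasts at least $n/3$. By \eqref{loc} it has mass at most $C_y(1+r+|\zeta_j|)n^{-3/2}$. The mass of the other, summed over its duration, is bounded by tails from index $l$ of series of the form \eqref{green}. Hence the upper limit in $n$ is at most
\[
\sum_{r\geq0}\EE\big[(1+r+|\zeta|)\,d_1(r-2y)\,\ee_l(r,\zeta)\big],
\]
where $\ee_l\leq C_y$ and $\ee_l\to0$ pointwise as $l\to\infty$. Without the factor $\ee_l$, this sum is at most $C_y\EE[I_2(F_1)+(1+|\zeta|)(1+I_1(F_1))]$. This is finite by $(\mathrm M_2)$, Lemma \ref{lD}(1) and the Cauchy--Schwarz inequality. Dominated convergence ends the proof.
\end{proof}

\begin{lemma}\label{l76}
Let $H\in\mathscr F$ and $u\in(0,1]$. If $(\mathrm M_2)$ fails, then $n^{3/2}G_n(H,u)\to0$. If $(\mathrm M_2)$ holds, then $n^{3/2}G_n(H,u)$ has a positive limit along every admissible sequence. In the non-lattice case this limit is the product of a function of $H$ and a function of $u$.
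\end{lemma}

\begin{proof}
Write $Y=H(F_{0,m}(u))\leq e^{\rho_H+L_m}$. On $E_y$, the paths with $m<2l$ are negligible by Lemma \ref{l74}(1).

\emph{Vanishing.} On $E_y$ we have $e^{-\la R_m}Y\leq e^{\rho_H+y}W_l(u)$, where $W_l(u)$ is computed from the last $l$ cycles in reverse order. By \eqref{trunc} and Lemma \ref{l74}(2),
\[
\limsup_nn^{3/2}G_n(H,u)\leq C_He^{-cy}+C_{H,y}\,\EE_{2y}^{*+}W_l(u).
\]
If $(\mathrm M_2)$ fails, let $l\to\infty$, using Lemma \ref{l61}, and then let $y\to\infty$. From now on we assume $(\mathrm M_2)$.

\emph{Convergence.} For $m\geq2l$, let $Y^{(l)}$ be obtained from $Y$ by replacing $F_j$ with $\bar F_j$ for $l<j\leq m-l$. Then $Y\leq Y^{(l)}\leq e^{\rho_H+L_m}$. On $E_y$ we have $F_{j,m}(u)\leq e^{y-R_j}$. So \eqref{prod} for the middle cycles and the concavity of $H\circ F_{0,l}$ give
\begin{equation}\label{comp}
Y\geq\exp\Big(-\sum_{l<j\leq m-l}D_j(R_j-y)\Big)Y^{(l)}\geq(1-\Delta^{(l)})Y^{(l)}\qquad\text{on }E_y .
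\end{equation}
Let $G_n^{(l)}$ be the bracket of $e^{-\la R_m}Y^{(l)}$, restricted to the paths with $m\geq2l$ whose first $l$ cycles and last $l$ cycles each last at most $n/4$. Every excluded path has a cycle longer than $n/(4l)$. Hence \eqref{trunc}, \eqref{comp} and Lemmas \ref{l74}(1) and \ref{l75} give
\begin{equation}\label{approx}
\lim_{l\to\infty}\limsup_{n\to\infty}n^{3/2}|G_n(H,u)-G_n^{(l)}|=0 .
\end{equation}
Conditioning on the end cycles, we find
\[
G_n^{(l)}=\EE\Big(e^{-\la R_{2l}}\,\bar G_{n-T_{2l}}\big(H\circ F_{0,l},F_{l,2l}(u)\big);\ T_l\leq\tfrac n4,\ T_{2l}-T_l\leq\tfrac n4\Big).
\]
By Lemma \ref{l73} and \eqref{elem}, the integrand is at most $C_H(1+|R_l|)(1+|R_{2l}-R_l|)n^{-3/2}$. So $n^{3/2}G_n^{(l)}$ converges along admissible sequences, and by \eqref{approx} so does $n^{3/2}G_n(H,u)$.

In the non-lattice case the limit of $n^{3/2}G_n^{(l)}$ has product form, by Lemma \ref{l73} and the independence of the two ends. Hence the limit $\Phi$ of $n^{3/2}G_n$ satisfies
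\[
\Phi(H,u)\Phi(\mathrm{id},1)=\Phi(H,1)\Phi(\mathrm{id},u).
\]
The product form will follow once positivity is proved.

\emph{Positivity.} We have $\br{1;E_y}\geq A_n^+([0,y])\geq b_n([0,y])$. By Lemma \ref{l71} we can fix $y$ and $c_2>0$ with $\liminf_nn^{3/2}\br{1;E_y}\geq3c_2$. By Lemma \ref{l75} we can fix $l$ with $\limsup_nn^{3/2}\br{1;E_y,\Delta^{(l)}>1/2}\leq c_2$. On $E_y$,
\[
Y^{(l)}\geq\Psi_0:=H\circ F_{0,l}\big(e^{-y-R_l}F_{m-l,m}(u)\big)>0,
\]
and $\Psi_0$ depends only on the end cycles. By Lemma \ref{l74}(2) there is $\ee>0$ such that
\[
\limsup_nn^{3/2}\br{1;E_y,\ m\geq 2l,\ \Psi_0<\ee}\leq c_2 .
\]
Now \eqref{comp} gives $\liminf_nn^{3/2}G_n(H,u)\geq c_2e^{-\la y}\ee/2$.
\end{proof}

\textbf{Proof of Theorem \ref{t4}.}
Lemma \ref{l73} gives \eqref{Gbound}. By Lemmas \ref{lred} and \ref{l76}, the sequence $p_n=n^{3/2}k^{-n}\PP_x(Z_n>0,X_n\in B)$ has a finite limit along every admissible sequence. This limit is positive if $(\mathrm M_2)$ holds and zero otherwise. In the non-lattice case it equals $\iint\Phi\,d\alpha\,d\beta$, which has the form $U(x)U^*(B)$.

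In the lattice case, every point of the compact group $\mathbb K$ is the limit of $na$ along some admissible sequence. Interlacing two such sequences shows that $\lim p_n$ depends only on this point. This defines $U_{x,B}$. A diagonal argument shows that $U_{x,B}$ is continuous, and the compactness of $\mathbb K$ gives $p_n-U_{x,B}(na)\to0$. \qed

\section{Examples and counterexamples}\label{s8}

Suppose that Condition \ref{c1} holds and that $\bP(e^{\la\rho}v)=kv$ for a positive function $v$, normalized by $\int e^{\la\rho}v\,d\nu=k$. The Markov kernel
\[
\tilde\bP(x,dx')=\frac{e^{\la\rho(x')}v(x')}{k\,v(x)}\,\bP(x,dx')
\]
satisfies Condition \ref{c1} with $\tilde s=s/v$ and $\tilde\nu=k^{-1}e^{\la\rho}v\,\nu$. Along a cycle the factors $v$ telescope, so the cycles of this chain have density $k^{-T}e^{\la S_T}$ with respect to the original ones. If the tilted chain regenerates a.s., then the first part of Condition \ref{c2} holds, $\tP$ is the law of its cycle, and $v$ is the function of Section \ref{s2}. In the same way, with tildes referring to this chain,
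\begin{equation}\label{delta}
\delta_n=\big(v(x)\tE_x+\tE_*\big)\Big(\frac{1+|S_n|}{v(X_n)};\,T\geq n\Big).
\end{equation}

\textbf{Proof of Proposition \ref{pex}.}
In case (a), take $s=\frac12\mathbf 1_{\{x_0\}}$ and $\nu=\bP(x_0,\cdot)$ for some state $x_0$. In case (b), take $s=c/2$. An eigenfunction $v$ bounded away from $0$ and $\infty$ exists, by the Perron--Frobenius theorem in (a) and by Birkhoff's theorem \cite{Bi} in (b). Its eigenvalue is therefore $k(\la)$.

The tilted chain is finite, irreducible and aperiodic in (a), and $\inf\tilde s>0$ in (b). So $T$ is aperiodic and has exponential tails, from every starting point. Since $\tilde\bP\rho^2$ is bounded, $\tE(\rho(X_j)^2;T\geq j)\leq C\,\tP(T\geq j-1)$. By Minkowski's inequality, $\sum_{j\leq T}|\rho(X_j)|$ is square integrable under $\tP$. This gives $\sigma^2<\infty$ and $\tE S_T=\mu\int\rho\,d\pi$. The exponential decay of $\delta_n$ follows from \eqref{delta} and the Cauchy--Schwarz inequality.

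By Lemma \ref{lD}(3), $\int I_p(\phi_x)\,\pi(dx)<\infty$ implies $(\mathrm M_p)$. In case (a) the converse follows from the last assertion of that lemma, since a cycle visits any given state with positive probability. In case (b) it follows from $\pi\leq Ce^{\la\rho}\nu\leq C\,\tP(T=1,X_1\in\cdot)$. \qed

\medskip
\textbf{Proof of Corollary \ref{cor}.}
Differentiation of the Perron eigenvalue gives $\int\rho\,d\pi=k'(\la)/k(\la)$. If $\sigma^2=0$, then $S_T=0$ a.s., so that $k(\cdot)\equiv1$; this case is excluded. For $\la=0$ we have $\EE_x(T+S_T^+)\leq\sum_n\delta_n<\infty$. It remains to combine the four theorems with Proposition \ref{pex} and Lemma \ref{lD}(1),(2). \qed

\medskip
\textbf{A Gaussian autoregressive environment.}
Let $X_{n+1}=\gamma X_n+(1-\gamma)\mathcal N_{n+1}$, where $|\gamma|<1$ and the $\mathcal N_n$ are i.i.d.\ normal variables with mean $b$ and variance $\varsigma^2>0$. Let $\xi_x$ be Poisson with mean $e^x$. A Gaussian integral shows that $v(x)$ is proportional to $e^{\la\gamma x/(1-\gamma)}$ and that $k(\la)=e^{\la b+\la^2\varsigma^2/2}$. The tilted chain is the same autoregression with $b+\la\varsigma^2$ in place of $b$.

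Take $\nu$ uniform on $[-1,1]$ and $s=c\mathbf 1_{[-K,K]}$ with $K$ large. The geometric drift criterion \cite[Chapter 15]{MT} gives $T$ an exponential moment under the tilted law. H\"older's inequality, \eqref{delta} and Lemma \ref{lD} then give all our integrability hypotheses, including $(\mathrm M_2)$. The walk is non-lattice, since $S_T$ has a density on $\{T=1\}$. So Theorems \ref{t1}--\ref{t4} apply with positive constants, for $b=0$, $b<-\varsigma^2$, $b=-\varsigma^2$ and $-\varsigma^2<b<0$ respectively.

\medskip
\textbf{Proof of Proposition \ref{pcounter}.}
(a) Let $r\geq1$, and let the $X_n$ be independent and equal to $\pm r$ with probabilities proportional to $e^{\mp r/2}$. Take $\phi_x(u)=e^xu/(1+e^xu)$, so that $1/q_n=\sum_{j=0}^ne^{-S_j}$. Here $\la=1/2$ and $k=1/\cosh(r/2)$. Under the tilted law, $S_j=rS_j'$ for a simple symmetric walk $S'$. Thus $k^{-n}\PP(Z_n>0)=\tE(e^{-S_n/2}q_n)$.

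Put $\Theta=S_n'-2\min_{0\le j\leq n}S_j'$. Then $e^{-S_n/2}q_n\leq e^{-r\Theta/2}$, and $\Theta\geq1$ for odd $n$. The reflection principle gives $\tE e^{-\Theta/2}\leq Cn^{-3/2}$. Hence
\[
k^{-n}\PP(Z_n>0)\leq Ce^{-r/2}n^{-3/2}\qquad\text{for odd }n .
\]
For even $n$, let $A=\{\min_{j\leq n}S_j'\geq0,\ S_n'=0\}$. The reflection principle gives $\tP(A)\geq cn^{-3/2}$ and
\[
\tE\Big(\sum_{j=0}^ne^{-S_j'};A\Big)\leq C\sum_{j=0}^n(j+1)^{-3/2}(n-j+1)^{-3/2}\leq Cn^{-3/2}.
\]
By the Cauchy--Schwarz inequality, $k^{-n}\PP(Z_n>0)\geq\tE(q_n;A)\geq cn^{-3/2}$. The constants do not depend on $r$, so there is no convergence when $r$ is large.

(b) Let $(w_j)_{j\geq1}$ be the probability law proportional to $\sum_{i\geq0}2^{-i\beta}2^{-|j-2^i|}$. Then
\[
w_{j+1}\leq2w_j,\qquad\sum_{j\geq n}w_j=O(n^{-\beta}),\qquad w_n\geq cn^{-\beta}\ \text{ for }n=2^i .
\]
Let $\mathcal Z=\{\pm r,\pm r\sqrt2\}$. For $r$ large there is $k<1/2$ such that the weights $\frac14w_jk^je^{-z/2}$, $j\geq1$, $z\in\mathcal Z$, add up to $1$. Build the environment from independent blocks, a block having length $j$ and label $z$ with this probability. In the first generation of a block the offspring law is geometric with mean $e^z$. In its other generations every individual has exactly one child.

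The state $X_n$ consists of the label and the age of the current block, and $\nu$ is the law of the state at the start of a block. A block of age $j$ ends with probability $w_jk^j/\sum_{i\geq j}w_ik^i\geq1-2k$. Thus $\bP(x,\cdot)\geq(1-2k)\nu$. Let $s$ be half of this ending probability, so that a cycle consists of $m$ blocks with probability $2^{-m}$.

For $\la=1/2$, a tilted block has a length $\ell$ of law $(w_j)$ and an independent uniform label. Hence Condition \ref{c2} holds, $\tE S_T=0$, $0<\sigma^2<\infty$, and the walk is non-lattice. In $\delta_n$, an unfinished block of age $j$ has weight $k^{-j}\sum_{i\geq j}w_ik^i\leq Cw_j$. Under $\PP_x$, the initial block is a block whose age at time $0$ is fixed. It follows that
\[
\tP(T>n)+\delta_n\leq C_x\sum_{m\ge1}m2^{-m}\,\tP(\ell_1+\dots+\ell_m\geq n)=O(n^{-\beta}).
\]
On the other hand, if a block of length $n$ starts at time $1$, then $Z_n=Z_1$. Therefore $\PP_x(Z_n>0)\geq ck^nw_n$, which is at least $ck^nn^{-\beta}$ for $n=2^i$. \qed

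\end{document}
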